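\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\title[Liu's criterion for Fano fourfolds]
{A short proof of Liu's numerical criterion for Fano fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of H.~Liu's theorem that a strictly nef anti-canonical
divisor on a smooth projective fourfold is ample when $c_1^2\cdot c_2\neq 0$.
An elementary count of sections replaces both the birational geometry of
threefolds and the theory of positive currents in the original proof.
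\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

A divisor on a projective variety is \emph{strictly nef} if it has positive
degree on every curve. Such a divisor need not be ample, but Campana and
Peternell expected the two notions to agree for the anti-canonical divisor.

\begin{conj}[{\cite[Problem 11.4]{cp}}]\label{conj.cp}
Every smooth projective variety $X$ with $-K_X$ strictly nef is Fano.
\end{conj}

Maeda \cite{maeda} settled the case of surfaces, and Serrano \cite{serrano}
that of threefolds. In any dimension, such an $X$ is rationally connected by
Li, Ou and Yang \cite{loy}. The purpose of this paper is to give a short proof
of the following theorem of Liu \cite[Theorem 1.3]{liu}.

\begin{thm}\label{thm.main}
Let $X$ be a smooth projective fourfold with $-K_X$ strictly nef.
If $c_1^2(X)\cdot c_2(X)\neq 0$, then $-K_X$ is ample.
\end{thm}

Liu's proof builds on his work with Matsumura \cite{liu-matsumura} and has two
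parts. The first shows that $V-mK_X$ is ample for each prime divisor $V$ and
$m\gg 0$. It uses relative canonical models and known cases of Serrano's
conjecture on singular threefolds, and treats Calabi--Yau divisors separately.
The second shows that $\kappa(X,-K_X)\geq 0$. It uses the first part, the hard
Lefschetz theorem with multiplier ideals, Siu's decomposition and Demailly's
regularization of currents.

Later, Liu \cite{liu-log} showed that a four-dimensional counterexample to
Conjecture \ref{conj.cp} must have $\kappa(X,-K_X)=0$ and $\nu(X,-K_X)=2$.
A recent preprint of OpenAI \cite{openai} announces the generalized abundance
conjecture, relying on companion preprints on log abundance and minimal models.
Combined with \cite{liu}, this would remove the assumption on
$c_1^2(X)\cdot c_2(X)$. We use none of these results.

Our main tool is the following estimate, which holds in any dimension and
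needs no assumption on $K_X$.

\begin{thm}[$=$ Lemma \ref{lem.seshadri} $+$ Lemma \ref{lem.count}]\label{thm.count}
Let $X$ be a smooth projective variety of dimension $n\geq 1$, let $A$ be an
ample divisor and let $L$ be a strictly nef divisor on $X$. Then
\[
\limsup_{m\to\infty}\frac{n!\,h^0(X,A+mL)}{(A+mL)^n}\leq 1.
\]
\end{thm}

Section \ref{sec2} states the known results that we need. Apart from textbook
material, there is only Ou's inequality \cite{ou}, which fixes the sign of
$c_1^2(X)\cdot c_2(X)$, as it does in \cite{liu}. Section \ref{sec3} proves
Theorem \ref{thm.count}. Section \ref{sec4} proves Theorem \ref{thm.main} by
showing that, if $-K_X$ is not big, the Riemann--Roch formula gives too many
sections: of $-mK_X$ when $\nu(X,-K_X)=3$, and of $A-mK_X$ when
$\nu(X,-K_X)\leq 2$.

The techniques behind Theorem \ref{thm.count} are classical.
Lemma \ref{lem.seshadri} is proved by an induction in the style of the
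Nakai--Moishezon criterion; at a very general point it also follows from
Ein--K\"uchle--Lazarsfeld \cite{ekl}. Lemma \ref{lem.count} counts sections by
their lowest monomials, as in \cite{okounkov,lm}, and uses the box of exponents
familiar from Frobenius jets \cite{ms}. For other bounds on $h^0$ in terms of
the volume, see \cite{yz}. Jets of ample approximations of a nef divisor also
appear, in a different way, in \cite{openai}.

All varieties are irreducible, reduced and defined over $\mathbb C$, and all
divisors are Cartier. We write $H^i(X,D)$ for $H^i(X,\mathcal O_X(D))$, and
otherwise follow the notation of \cite{laz}.

\section{Preliminaries}\label{sec2}

In this section, $X$ is a smooth projective variety of dimension $n\geq 1$.

\subsection{Riemann--Roch formula and the second Chern class}
If $n=4$ and $L=-K_X$, then every divisor $D$ on $X$ satisfies
\begin{equation}\label{eq.rr}
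24\,\chi(X,D)=D^2\cdot (D+L)^2+D\cdot (D+L)\cdot c_2(X)+24\,\chi(X,\mathcal O_X).
\end{equation}

\begin{thm}[{\cite[Corollary 1.5]{ou}}]\label{thm.ou}
If $n\geq 2$ and $-K_X$ is nef, then $c_2(X)\cdot D_1\cdots D_{n-2}\geq 0$ for
all nef divisors $D_1,\dots,D_{n-2}$.
\end{thm}

\subsection{Nef divisors}\label{subsec.nef}
The \emph{numerical dimension} $\nu(X,D)$ of a nef divisor $D$ is the largest
$k$ with $D^k\cdot A^{n-k}>0$, where $A$ is any ample divisor. It equals $n$
exactly when $D$ is big. We use three standard facts.
\begin{enumerate}
\item (Kawamata--Viehweg vanishing, \cite[Theorem 4.3.1]{laz}.)
If $D$ is nef and big, then $H^i(X,K_X+D)=0$ for $i>0$.
\item (Basepoint-free theorem, \cite[Theorem 3.3]{km}.)
If $D$ is nef and $D-K_X$ is nef and big, then $D$ is semiample.
\item (\cite[Corollary 2.1.38]{laz}.)
If the Iitaka dimension $\kappa=\kappa(X,D)$ is non-negative, then
$h^0(X,mD)=O(m^\kappa)$.
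\end{enumerate}

\subsection{Seshadri constants}
Let $B$ be an ample divisor and let $x\in X$ be a point with ideal sheaf
$\mathfrak m_x$. The \emph{Seshadri constant} of $B$ at $x$ is the positive
real number
\[
\varepsilon(B;x):=\inf_{C\ni x}\frac{B\cdot C}{\mult_xC},
\]
where $C$ runs over the curves through $x$. Demailly described it in terms of jets.

\begin{thm}[{\cite[Theorem 5.1.17]{laz}}]\label{thm.jets}
For $l\gg 0$, let $s_l$ be the largest integer $s$ such that
$H^0(X,lB)\to \mathcal O_X(lB)\otimes\mathcal O_X/\mathfrak m_x^{s+1}$
is surjective. Then $s_l/l\to\varepsilon(B;x)$ as $l\to\infty$.
\end{thm}

\section{An upper bound for the number of sections}\label{sec3}

Theorem \ref{thm.count} follows at once from the two lemmas of this section,
the second being applied to $B=A+mL$. We fix a smooth projective variety $X$
of dimension $n\geq 1$ and a point $x\in X$.

\begin{lem}\label{lem.seshadri}
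If $A$ is ample and $L$ is strictly nef, then
$\varepsilon(A+mL;x)\to\infty$ as $m\to\infty$.
\end{lem}

\begin{proof}
Put $B_m:=A+mL$, which is ample for $m\geq 0$, and fix an integer $s>0$.
We show that for each closed subvariety $V\subseteq X$ there is an $m\geq 0$
such that
\begin{equation}\label{eq.curves}
B_m\cdot C\geq s\mult_xC
\end{equation}
for all curves $C\subseteq V$ through $x$. Since $L$ is nef,
\eqref{eq.curves} remains true when $m$ is increased. Hence the case $V=X$
proves the lemma.

We use induction on $d:=\dim V$. There is nothing to prove unless $d\geq 1$
and $x\in V$. A multiple of $A^{d-1}\cdot V$ is the class of a nonzero
effective $1$-cycle, so $L\cdot A^{d-1}\cdot V\geq 1$ by strict nefness.
Therefore $B_m^d\cdot V\geq m$. Fix $m>s^d\mult_xV$. As $k\to\infty$, we have
\[
h^0(V,kB_m|_V)\sim \frac{B_m^d\cdot V}{d!}\,k^d,
\qquad
\dim_{\mathbb C}\mathcal O_{V,x}/\mathfrak m_{V,x}^{ks}\sim \frac{s^d\mult_xV}{d!}\,k^d.
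\]
So for large $k$ there is a nonzero section $\sigma\in H^0(V,kB_m|_V)$ whose
germ at $x$ lies in $\mathfrak m_{V,x}^{ks}$.

Let $C\subseteq V$ be a curve through $x$. On the normalization of $C$, the
ideal $\mathfrak m_{V,x}$ defines a divisor of degree $\mult_xC$. Thus, if
$\sigma|_C\neq 0$, counting zeros gives $kB_m\cdot C\geq ks\mult_xC$, which is
\eqref{eq.curves}. If $\sigma|_C=0$, then $C$ lies in one of the finitely many
components of the zero locus of $\sigma$. These have dimension less than $d$,
so by induction a single larger $m$ gives \eqref{eq.curves} for all such
curves as well.
\end{proof}

The next lemma imitates the usual way of bounding the number of lattice points
in a convex body, which is to attach a unit cube to each of them and compare
volumes.

\begin{lem}\label{lem.count}
Every ample divisor $B$ on $X$ satisfies
\[
h^0(X,B)\leq\Bigl(1+\frac{n}{\varepsilon(B;x)}\Bigr)^{n}\,\frac{B^n}{n!}.
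\]
\end{lem}

\begin{proof}
Choose local coordinates $z_1,\dots,z_n$ and a generator of $\mathcal O_X(B)$
at $x$, and regard sections of multiples of $B$ as power series in $z$. Order
the monomials first by degree and then lexicographically. For a nonzero power
series $f$, let $v(f)\in\mathbb Z_{\geq 0}^n$ be the exponent of its lowest
monomial. Then $v(fg)=v(f)+v(g)$, and power series with distinct values of $v$
are linearly independent. By Gaussian elimination, $H^0(X,B)$ has a basis
$\sigma_1,\dots,\sigma_N$ such that the $v(\sigma_i)$ are distinct.

For $l\gg 0$, take $s_l$ as in Theorem \ref{thm.jets} and put
$k:=\lfloor s_l/n\rfloor$. For each $\alpha\in\{0,\dots,k-1\}^n$, the monomial
$z^\alpha$ has degree at most $s_l$. So there is a section
$\tau_\alpha\in H^0(X,lB)$ congruent to $z^\alpha$ modulo
$\mathfrak m_x^{s_l+1}$, and $v(\tau_\alpha)=\alpha$. The $Nk^n$ sections
$\sigma_i^k\tau_\alpha$ of $(k+l)B$ have values
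\[
v(\sigma_i^k\tau_\alpha)=k\,v(\sigma_i)+\alpha.
\]
These values are distinct, since division by $k$ with remainder recovers
$v(\sigma_i)$ and $\alpha$. Hence
\[
Nk^n\leq h^0(X,(k+l)B)=\frac{B^n}{n!}(k+l)^n+O\bigl((k+l)^{n-1}\bigr).
\]
Divide by $k^n$ and let $l\to\infty$. By Theorem \ref{thm.jets}, $l/k$ tends
to $n/\varepsilon(B;x)$, and the lemma follows.
\end{proof}

\section{Ampleness of strictly nef anti-canonical divisors}\label{sec4}

We now prove Theorem \ref{thm.main}. Let $X$ be as in that theorem, let $A$ be
a smooth very ample divisor on $X$, and put
\[
L:=-K_X,\qquad B_m:=A+mL,\qquad c:=L^2\cdot c_2(X).
\]
We have $c\neq 0$ by assumption, so $c>0$ by Theorem \ref{thm.ou}.
Since $B_m=K_X+B_{m+1}$ and $B_{m+1}$ is ample,
\begin{equation}\label{eq.van}
H^i(X,B_m)=0\qquad\text{for } i>0 \text{ and } m\geq 0.
\end{equation}

Propositions \ref{prop.nu3} and \ref{prop.nu2} below show that $\nu(X,L)=4$.
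This implies Theorem \ref{thm.main}. Indeed, $L-K_X=2L$ is then nef and big,
so a positive multiple of $L$ is basepoint-free. The morphism that it defines
contracts no curve and is therefore finite, so $L$ is ample.

\subsection{The case $\nu(X,-K_X)=3$}
The following lemma is a simple instance of a standard argument on strictly
nef divisors of large Iitaka dimension; compare \cite{ccp,chaudhuri}.

\begin{lem}\label{lem.kappa}
If $D$ is a strictly nef divisor on the fourfold $X$ and $\kappa(X,D)\geq 2$,
then $D^4>0$.
\end{lem}

\begin{proof}
After replacing $D$ by a multiple, the rational map defined by $|D|$ has image
of dimension at least $2$. Let $\pi\colon Y\to X$ be a resolution of the base
ideal which is an isomorphism outside $\Bs|D|$. Write $\pi^*|D|=|M|+F$, where
$|M|$ is basepoint-free and $F$ is effective with support $\pi^{-1}(\Bs|D|)$.
The intersection of two general members of $|M|$ is nonempty of pure dimension
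$2$, and has no component in $\Supp F$. Let $S$ be one of its components.

Then $\pi$ maps $S$ birationally onto a surface $S'\not\subseteq\Bs|D|$.
A general member of $|D|$ restricts to an effective divisor $\Gamma$ on $S'$,
and $\Gamma\neq 0$ because $D$ is positive on the curves in $S'$. Hence
$D^2\cdot S'=D\cdot\Gamma>0$. Since $\pi^*D$ and $M$ are nef and $F$ is
effective,
\[
D^4\geq(\pi^*D)^3\cdot M\geq(\pi^*D)^2\cdot M^2\geq(\pi^*D)^2\cdot S=D^2\cdot S'>0.
\qedhere
\]
\end{proof}

The vanishing argument in the next proof is the one in
\cite[Theorem 4.2]{liu}. There it serves to produce one section, whereas we
keep the quadratic growth.

\begin{prop}\label{prop.nu3}
We have $\nu(X,L)\neq 3$.
\end{prop}

\begin{proof}
Suppose that $L^4=0$ and $L^3\cdot A>0$, so that $L|_A$ is nef and big.
For $i\geq 2$ and $m\geq 0$, consider the exact sequence
\[
H^{i-1}(A,B_m|_A)\to H^i(X,mL)\to H^i(X,B_m).
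\]
Since $B_m|_A\sim K_A+(m+1)L|_A$, the first group is zero by
Kawamata--Viehweg vanishing. The last group is zero by \eqref{eq.van}.
Thus $H^i(X,mL)=0$ for $i\geq 2$, and \eqref{eq.rr} gives
\[
h^0(X,mL)\geq\chi(X,mL)=\frac{c}{24}\,m(m+1)+\chi(X,\mathcal O_X).
\]
As $c>0$, fact (3) of Subsection \ref{subsec.nef} yields $\kappa(X,L)\geq 2$.
Then $L^4>0$ by Lemma \ref{lem.kappa}, a contradiction.
\end{proof}

\subsection{The case $\nu(X,-K_X)\leq 2$}
This is the case treated with analytic methods in \cite{liu}. We exclude it by
Theorem \ref{thm.count}, without producing any section of a multiple of $L$.

\begin{prop}\label{prop.nu2}
We have $\nu(X,L)>2$.
\end{prop}

\begin{proof}
Suppose that $L^4=L^3\cdot A=0$. Expanding $B_m=A+mL$, we find that
\[
B_m^4=O(m^2),\qquad B_m^3\cdot L=O(m),\qquad B_m^2\cdot L^2=O(1).
\]
Hence \eqref{eq.van} and \eqref{eq.rr} give
\[
24\,h^0(X,B_m)=24\,\chi(X,B_m)=B_m^4+c\,m^2+O(m).
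\]
On the other hand, Theorem \ref{thm.count} gives
\[
24\,h^0(X,B_m)\leq(1+o(1))\,B_m^4=B_m^4+o(m^2).
\]
Therefore $c\leq 0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm.main}.

\begin{rem}
The proof does not use rational connectedness, since the value of
$\chi(X,\mathcal O_X)$ never matters. It also bypasses Liu's non-vanishing
theorem \cite[Theorem 4.1]{liu}. That theorem holds when
$c_1^2(X)\cdot c_2(X)=0$ as well. This case lies outside
Theorem \ref{thm.main}, and we make no claim about it.
\end{rem}

\end{document}
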